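\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\rmx}{{\rho_{M}}}
\newcommand{\eloc}{\mathcal{E}_{loc}}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}

\numberwithin{equation}{section}

\title{A construction of blow up for co-rotational wave maps\\ by solving outward from the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of C\^arstea's theorem on finite time blow up for co-rotational wave maps from $\R^{2+1}$ into a surface of revolution. Inside the light cone the solutions have the form $Q(\lambda(t)r)+u^e(t,r)$, where $Q$ is a harmonic map, $\lambda(t)=t^{-1-\nu}$, and $u^e$ has local energy $O(t^{2\nu}|\log t|^2)$. The scale $\lambda(t)$ is prescribed on the axis $r=0$, and the equation is solved with $r$ as the evolution variable. Two contractions in weighted supremum norms then give an exact solution, without a sequence of approximate solutions and without spectral theory. The argument covers every $\nu>0$ and every real-analytic target.
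\end{abstract}

\section{Introduction}

A co-rotational wave map from $\R^{2+1}$ into a surface with metric $d\rho^2+g(\rho)^2d\theta^2$ is described by a solution of
\begin{equation}\label{wm}
-u_{tt}+u_{rr}+\frac1r u_r=\frac{f(u)}{r^2},\qquad f=gg'.
\end{equation}
By a theorem of Struwe \cite{S}, singularities of such maps form through the concentration of a harmonic map $Q$. For the round sphere, Krieger, Schlag, and T\u ataru \cite{KST} constructed solutions which concentrate like $Q(\lambda(t)r)$ as $t\downarrow0$, with $\lambda(t)=t^{-1-\nu}$ and any $\nu>1/2$. C\^arstea \cite{C} extended this to compact surfaces of revolution with $g$ entire. The purpose of this paper is to give an elementary and self-contained proof of the theorem of \cite{C}.

The proofs in \cite{KST} and \cite{C} have two stages. First, an approximate solution of arbitrarily high order is built by an induction in spaces of functions with prescribed expansions. Then a remainder $\epsilon$ is found by solving a wave equation from the blow up time. The second stage uses the spectral measure of the linearized operator, its distorted Fourier transform, a transference identity, and product estimates in adapted Sobolev spaces. By refining this scheme, Gao and Krieger \cite{GK} reached all $\nu>0$ for the sphere, and Gao \cite{G} did so for surfaces of revolution. A different method, based on modulation and energy estimates, is due to Jendrej, Lawrie, and Rodriguez \cite{JLR}. For the sphere it gives $\lambda(t)\asymp t^{-1-\nu}|\log t|$ with $\nu>9/2$, and those authors indicate how it yields pure powers when $\nu$ is large.

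The present proof rests on the fact that \eqref{wm} is also hyperbolic in the $r$ direction. For this evolution, the region determined by the half-axis $\{r=0,\ t>0\}$ is exactly the cone $r<t$. The rate $\lambda(t)$ then becomes part of the data, and no equation has to be solved from the blow up time. The result, Theorem \ref{the-theorem}, is the theorem of \cite{C} with $\epsilon=0$.

Section \ref{axis} treats a thin cone $r\leq2\delta t$. The key estimate is Lemma \ref{kernel}: the inverse of the linearized elliptic operator, with zero data at $r=0$, is no larger than a double integration in $r$, uniformly in $\lambda$. Since $\lambda(t)$ is analytic, these two integrations compensate for $\partial_t^2$, as in the Cauchy--Kovalevskaya theorem. In section \ref{cone} the solution is continued to $\delta t\leq r<t$. The bubble is absent from this region, and d'Alembert's formula suffices. Section \ref{end} derives the energy bound and the regularity, and extends the solution beyond the cone.

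Several ingredients are borrowed. Inverting the linearized operator with zero data at $r=0$ is the first step of \cite{KST} and \cite{C}, and the function $v_1$ below is their first correction. The norm in section \ref{axis} is of the type used by Nagumo \cite{N} and Walter \cite{W} for the Cauchy--Kovalevskaya theorem; for local versions of that theorem with data on a singular hypersurface, see \cite{BG}. Exchanging space and time in a one dimensional wave equation is a classical device, used for instance in control theory \cite{Z}. The passage to $\R^4$ near the axis comes from \cite{ST}. No result of these papers is assumed. The asymptotic expansions and spectral information which \cite{C} develops on the way to its theorem are not needed here, and are not recovered.

\section{Setup}

\subsection{The Manifold}

The target is a compact surface of revolution with metric $d\rho^2+g(\rho)^2d\theta^2$, $0\leq\rho\leq\rmx$. It is assumed that
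\begin{itemize}
\item[i)] $g:\R\to\R$ is real-analytic, and $g>0$ on $(0,\rmx)$;
\item[ii)] $g$ is odd about $0$ and about $\rmx$;
\item[iii)] $g'(0)=1$ and $g'(\rmx)=-1$.
\end{itemize}
This includes the surfaces of \cite{C}, for which in addition $g$ is entire and $|g'|<1$ on $(0,\rmx)$. By ii), $g$ is periodic. Hence, for some $c_0>0$, the functions $g$ and $f=gg'$ are holomorphic on the strip $|\im\rho|<2c_0$, and they and each of their derivatives are bounded there. Also, $f$ is odd, $f'(0)=1$, and $f(\rmx)=0$.

\subsection{The Harmonic Map}

Let $Q$ solve $RQ'=g(Q)$, with any fixed value $Q(1)\in(0,\rmx)$. It is a stationary solution of \eqref{wm} which increases from $0$ to $\rmx$. Put
\begin{equation}
\phi(R)=RQ'(R),\qquad \omega(R)=\frac{R}{1+R^2},
\end{equation}
and note that $R\phi'=g'(Q)\phi$. Below, $A\asymp B$ means $A\lesssim B\lesssim A$.

\begin{lem}\label{lemma-Q}
There is $\gamma_0\in(0,1)$ such that $Q$ extends holomorphically to the sector $|\arg R|<\gamma_0$, where it satisfies
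\begin{equation}
|\im Q|<c_0,\quad |Q|\lesssim|R|,\quad |Q-\rmx|\lesssim|R|^{-1},\quad |\phi(R)|\asymp\omega(|R|).
\end{equation}
\end{lem}

\begin{proof}
The function $1/g(\rho)-1/\rho-1/(\rmx-\rho)$ is analytic on $[0,\rmx]$. Integrating $dR/R=dQ/g(Q)$ therefore gives $R=Qe^{A(Q)}/(\rmx-Q)$, with $A$ analytic on $[0,\rmx]$. Equivalently,
\[
\frac{R}{1+R}=\zeta(Q),\qquad \zeta(\rho)=\frac{\rho e^{A(\rho)}}{\rho e^{A(\rho)}+\rmx-\rho}.
\]
The derivative $\zeta'=\zeta(1-\zeta)/g$ is positive on $[0,\rmx]$, endpoints included. So $Y=\zeta^{-1}$ is holomorphic, with $|Y'|\asymp1$ and $|\im Y|<c_0$, on a convex complex neighborhood of $[0,1]$. For small $\gamma_0$ the map $R\mapsto R/(1+R)$ sends the sector into this neighborhood. The bounds follow from
\[
Q(R)=Y\Big(\frac R{1+R}\Big),\qquad \phi(R)=\frac{R}{(1+R)^2}\,Y'\Big(\frac R{1+R}\Big).\qedhere
\]
\end{proof}

\subsection{The Theorem}

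Let $\mathcal C_0=\{0\leq r\leq t,\ 0<t\leq t_0\}$, and let
\begin{equation}
\eloc(u)(t)=\frac12\int_0^t\left[u_t^2+u_r^2+\frac{g(u)^2}{r^2}\right]r\,dr.
\end{equation}
As in \cite[section 8]{C}, the regularity of a profile $u(t,r)$ on $\R^2$ means that of $e^{i\theta}u(t,r)$. An exponent $\alpha-$ stands for every exponent smaller than $\alpha$. H\"older regularity on $\mathcal C_0$ is meant up to the boundary $r=t$, locally in $t>0$.

\begin{thm}\label{the-theorem}
Let $\nu>0$ and $\lambda(t)=t^{-1-\nu}$. For all sufficiently small $t_0>0$, equation \eqref{wm} has a solution $u$ on $(0,t_0]\times\R^2$ with
\begin{equation}\label{thm-sobolev}
(u,u_t)\in C\big((0,t_0];H^{1+\nu-}_{loc}(\R^2)\times H^{\nu-}_{loc}(\R^2)\big),
\end{equation}
which vanishes at $r=0$ and equals $\rmx$ for large $r$. On $\mathcal C_0$ it has the form
\begin{equation}\label{thm-form}
u(t,r)=Q(\lambda(t)r)+u^e(t,r),\qquad u^e\in C^{\nu+1/2-}(\mathcal C_0),
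\end{equation}
where $u^e$ is smooth for $r<t$ and
\begin{equation}\label{thm-energy}
\eloc(u^e)(t)\lesssim(t\lambda(t))^{-2}|\log t|^2.
\end{equation}
\end{thm}

The main theorem of \cite{C} asserts, for $\nu>1/2$ and a given large integer $N$, the existence of an $H^{1+\nu-}$ solution equal to $Q(\lambda(t)r)+u^e+\epsilon$ on $\mathcal C_0$. There $u^e$ is required to have the regularity in \eqref{thm-form} and to satisfy \eqref{thm-energy}, while
\[
\epsilon\in t^NH^{1+\nu-}_{loc},\qquad \epsilon_t\in t^{N-1}H_{loc}^{\nu-},\qquad \eloc(\epsilon)(t)\lesssim t^N,
\]
uniformly as $t\to0$. Theorem \ref{the-theorem} gives this with $\epsilon=0$, hence for all $N$ at once.

The following notation is used throughout:
\begin{equation}
u_0(t,r)=Q(\lambda(t)r),\qquad b(t)=|t|^\nu\big|\log|t|\big|,\qquad m(t)=b(t)/|t|.
\end{equation}
The right hand side of \eqref{thm-energy} is $b(t)^2$. For $0<s\leq t\leq1/4$, the ratio $b(s)/b(t)$ is at most $(s/t)^\nu(1+\log(t/s))$, so that
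\begin{equation}\label{monotone}
b(s)\lesssim_\sigma (s/t)^\sigma\, b(t),\qquad 0\leq\sigma<\nu.
\end{equation}
Implicit constants may depend on $g$, $Q$, $\nu$, and on the number of derivatives taken.

\section{The Solution Near the Axis}\label{axis}

The function $u=u_0+v$ solves \eqref{wm} if and only if
\begin{equation}\label{eq-v}
Lv=\partial_t^2u_0+\partial_t^2v+r^{-2}\mathcal R(v),
\end{equation}
where
\[
L=\partial_r^2+\frac1r\partial_r-\frac{f'(u_0)}{r^2},\qquad \mathcal R(v)=f(u_0+v)-f(u_0)-f'(u_0)v.
\]
This will be solved for real $r>0$ and for complex $t$ in the sector
\[
\Sigma=\{t\in\C:0<|t|<2T,\ |\arg t|<\gamma\},\qquad \gamma=\frac{\gamma_0}{1+\nu},
\]
with $T\leq1/8$ to be chosen. Lemma \ref{lemma-Q} applies to $\lambda(t)r$ for all $t\in\Sigma$ and all $r>0$.

\subsection{The Inverse of $L$}

Differentiating the stationary equation with respect to the scale shows that $L[\phi(\lambda r)]=0$. By reduction of order,
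\begin{equation}
K(t,r,s)=s\,\phi(\lambda s)\,\phi(\lambda r)\int_s^r\frac{dy}{y\,\phi(\lambda y)^2},\qquad\lambda=\lambda(t),
\end{equation}
solves $LK=0$ in the variable $r$, with $K=0$ and $K_r=1$ at $r=s$. It is holomorphic in $t\in\Sigma$.

\begin{lem}\label{kernel}
Uniformly for $t\in\Sigma$ and $0<s\leq r$,
\begin{equation}
|K(t,r,s)|\lesssim r-s,\qquad |K_r(t,r,s)|\lesssim1.
\end{equation}
\end{lem}

\begin{proof}
Let $R=|\lambda|r$ and $S=|\lambda|s$. Since $y^{-1}\omega(y)^{-2}\leq2(y^{-3}+y)$, Lemma \ref{lemma-Q} gives
\begin{align*}
|K|&\lesssim s\,\omega(R)\omega(S)\int_S^R2(y^{-3}+y)\,dy\\
&=s\,\frac{R^2-S^2}{RS}\cdot\frac{1+R^2S^2}{(1+R^2)(1+S^2)}\leq\frac{r^2-s^2}{r}\leq2(r-s).
\end{align*}
Next,
\[
K_r=\frac{g'(u_0)}{r}K+\frac{s\,\phi(\lambda s)}{r\,\phi(\lambda r)},
\]
and the last term is bounded because $y\,\omega(y)$ is increasing.
\end{proof}

For $F$ continuous in $r>0$ and bounded as $r\to0$, define
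\[
GF(t,r)=\int_0^rK(t,r,s)F(t,s)\,ds.
\]
Then $LGF=F$, and
\begin{equation}\label{G-bound}
r^{-1}|GF|+|\partial_rGF|\lesssim\int_0^r|F(t,s)|\,ds.
\end{equation}
Let $v_1=G\partial_t^2u_0$. A direct computation gives
\[
\partial_t^2u_0=(1+\nu)\,t^{-2}\big[1+(1+\nu)g'(u_0)\big]\phi(\lambda r)=O\big(|t|^{-2}\omega(|\lambda|r)\big).
\]
Therefore, for $t\in\Sigma$ and $0<r\leq2|t|$,
\begin{equation}\label{v1}
r^{-1}|v_1|+|\partial_rv_1|\lesssim\frac{\log(1+|\lambda|^2r^2)}{|t|^2|\lambda|}\lesssim m(t).
\end{equation}

\subsection{The Contraction}

\begin{pp}\label{inner}
There are $T,\delta\in(0,1/8]$ and a smooth real solution $v$ of \eqref{eq-v} on $\{0<t\leq T,\ 0<r\leq2\delta t\}$ such that
\begin{equation}\label{inner-bound}
r^{-1}|\partial_t^kv|+|\partial_t^k\partial_rv|\lesssim b(t)\,t^{-1-k},\qquad k\geq0.
\end{equation}
\end{pp}

\begin{proof}
Let $d(t)=\operatorname{dist}(t,\partial\Sigma)$, so that $d(t)\leq|t|$. For $\kappa\in(0,1]$ put
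\[
D(t,r)=\kappa d(t)-r,\qquad \Omega=\{(t,r):t\in\Sigma,\ r>0,\ D(t,r)>0\}.
\]
Let $X$ be the real Banach space of continuous functions on $\Omega$ which are holomorphic in $t$, are real for real $t$, and have finite norm
\[
\|F\|=\sup_\Omega\frac{D(t,r)\,|F(t,r)|}{m(t)}.
\]
The solution is sought in the form $v=v_1+GF$. Equation \eqref{eq-v} then reads
\begin{equation}
F=\Phi(F):=\partial_t^2v_1+\partial_t^2GF+r^{-2}\mathcal R(v_1+GF).
\end{equation}
The three terms are estimated in turn, with constants independent of $\kappa$ and $T$. Note that $m(t')\asymp m(t)$ when $|t'-t|\leq d(t)/2$.

\emph{The first term.} Cauchy's inequality on the disc $|t'-t|\leq d(t)/2$, together with \eqref{v1}, gives $|\partial_t^2v_1|\lesssim m(t)\,r/d(t)^2$ on $\Omega$. Both $r$ and $D$ are at most $\kappa d(t)$, so
\begin{equation}\label{term1}
\|\partial_t^2v_1\|\lesssim\kappa^2.
\end{equation}

\emph{The second term.} Let $(t,r)\in\Omega$ and $0<s<r$. On the disc $|t'-t|\leq D(t,s)/(2\kappa)$ one has $D(t',s)\geq D(t,s)/2$. By Lemma \ref{kernel}, which places no restriction on $r$, the function $K(t',r,s)F(t',s)$ is holomorphic on this disc and is $O\big(\|F\|\,m(t)(r-s)/D(t,s)\big)$ there. Since $r-s\leq D(t,s)$, this is $O(\|F\|\,m(t))$. Consequently
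\begin{equation}\label{GF}
|GF(t,r)|\lesssim\|F\|\,m(t)\,r,
\end{equation}
and Cauchy's inequality, applied under the integral sign, gives
\[
|\partial_t^2GF(t,r)|\lesssim\|F\|\,m(t)\int_0^r\frac{\kappa^2\,ds}{D(t,s)^2}\leq\kappa^2\|F\|\frac{m(t)}{D(t,r)}.
\]
That is,
\begin{equation}\label{term2}
\|\partial_t^2GF\|\lesssim\kappa^2\|F\|.
\end{equation}

\emph{The third term.} Let $\|F\|,\|\tilde F\|\leq1$, and write $v=v_1+GF$, $\tilde v=v_1+G\tilde F$. By \eqref{v1}, \eqref{GF}, and \eqref{monotone},
\[
|v|+|\tilde v|\lesssim m(t)r\leq b(t)\lesssim b(2T).
\]
For small $T$, therefore, $u_0+v$ and $u_0+\tilde v$ lie in the strip $|\im\rho|<2c_0$, where $f''$ is bounded. Thus
\[
r^{-2}|\mathcal R(v)-\mathcal R(\tilde v)|\lesssim r^{-2}(|v|+|\tilde v|)|v-\tilde v|\lesssim m(t)^2\|F-\tilde F\|,
\]
and likewise $r^{-2}|\mathcal R(v)|\lesssim m(t)^2$. Since $D(t,r)m(t)\leq b(t)$,
\begin{equation}\label{term3}
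\|r^{-2}\mathcal R(v)\|\lesssim b(2T),\qquad \|r^{-2}(\mathcal R(v)-\mathcal R(\tilde v))\|\lesssim b(2T)\|F-\tilde F\|.
\end{equation}

All three terms are continuous, holomorphic in $t$, and real for real $t$. By \eqref{term1}, \eqref{term2}, and \eqref{term3}, $\Phi$ is a contraction of the closed unit ball of $X$ once $\kappa$ and $T$ are small. Fix such $\kappa$ and $T$, and let $F$ be the fixed point.

Where $r\leq\kappa d(t)/2$ one has $\int_0^r|F|\,ds\leq m(t)$. There \eqref{G-bound} and \eqref{v1} give $r^{-1}|v|+|v_r|\lesssim m(t)$. Set $\delta=(\kappa\sin\gamma)/8$. For real $t\leq T$ one has $d(t)=t\sin\gamma$. If also $r\leq2\delta t$, then $r\leq\kappa d(t')/2$ on the whole disc $|t'-t|\leq d(t)/2$, and Cauchy's inequality gives \eqref{inner-bound}. Finally, all $\partial_t^kv$ and $\partial_t^kv_r$ are continuous, and \eqref{eq-v} expresses $v_{rr}$ through $v$, $v_r$, $v_{tt}$. Hence $v$ is smooth for $r>0$.
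\end{proof}

From now on $t$ is real, and constants may depend on $\delta$.

\subsection{Two Consequences}

\begin{lem}\label{smooth-axis}
With $u=u_0+v$, the functions $e^{i\theta}u$ and $e^{i\theta}u_0$ are smooth across $r=0$, and vanish there.
\end{lem}

\begin{proof}
Write $f(\rho)=\rho+\rho^3Z(\rho^2)$ with $Z$ smooth, and let $U(t,\xi)=u(t,|\xi|)/|\xi|$ for $\xi\in\R^4\setminus\{0\}$. Then \eqref{wm} becomes
\[
\Delta_\xi U=U_{tt}+U^3Z(|\xi|^2U^2).
\]
Every $\partial_t^kU$ is bounded near $\xi=0$, locally uniformly in $t$. For $v/r$ this is \eqref{inner-bound}, and for $u_0/r$ it follows from Lemma \ref{lemma-Q} and Cauchy's inequality. A point is removable for bounded solutions of Poisson's equation, so the equation and its $t$ derivatives hold across $\xi=0$. Suppose that all the $\partial_t^kU$ have locally bounded $\xi$ derivatives up to order $n$. Then so do their Laplacians, and the interior gradient estimate for Poisson's equation gives the same with $n+1$. Hence $U$ is smooth, and so is $e^{i\theta}u=(x_1+ix_2)U(t,x_1,x_2,0,0)$. The same argument applies to the stationary solution $Q$, which gives the claim for $u_0$.
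\end{proof}

\begin{lem}\label{ray}
On the ray $r=\delta t$, $0<t\leq T$, the function $w=u-\rmx$ satisfies
\begin{equation}
|\partial_r^j\partial_t^kw|\lesssim b(t)\,t^{-j-k},\qquad j,k\geq0.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lemma-Q}, $|u_0-\rmx|+r|\partial_ru_0|\lesssim|\lambda r|^{-1}$ on $\Sigma$. Cauchy's inequality gives
\begin{equation}\label{tail}
|\partial_t^k(u_0-\rmx)|+t\,|\partial_t^k\partial_ru_0|\lesssim t^{\nu-k},\qquad\delta t\leq r\leq t.
\end{equation}
Together with \eqref{inner-bound}, this proves the cases $j=0,1$. The others follow by induction on $j$ from $w_{rr}=w_{tt}-r^{-1}w_r+r^{-2}f(\rmx+w)$, because $f(\rmx)=0$ and $b\lesssim1$.
\end{proof}

\section{The Solution up to the Light Cone}\label{cone}

In terms of $\psi=r^{1/2}w=r^{1/2}(u-\rmx)$, equation \eqref{wm} is
\begin{equation}\label{eq-psi}
\psi_{tt}-\psi_{rr}=H(r,\psi):=r^{-3/2}h(r^{-1/2}\psi),\qquad h(w)=\frac w4-f(\rmx+w).
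\end{equation}
Here $h(0)=0$, and each derivative $h',h'',\ldots$ is bounded on $\R$. In particular $|\partial_\psi H|\lesssim r^{-2}$. In this section functions are written in the null coordinates
\[
p=\frac{t-r}{1-\delta},\qquad q=\frac{t+r}{1+\delta}.
\]
The ray $r=\delta t$ is the diagonal $p=q=t$, and the light cone is $p=0$. Equation \eqref{eq-psi} becomes $\psi_{pq}=cH$, with $c=(1-\delta^2)/4$. On the triangle
\[
W=\{0<p\leq q\leq T\}
\]
one has $\delta q\leq r\leq t\leq q$. This triangle contains $\{\delta t\leq r<t\leq T/2\}$.

\subsection{Existence}

\begin{pp}\label{outer}
The solution of section \ref{axis}, restricted to $r\leq\delta t$, continues to a smooth solution on $W$, and $|\psi|\lesssim q^{1/2}b(q)$ there.
\end{pp}

\begin{proof}
Let $\psi_0(t)$ and $\psi_1(t)$ be the values of $\psi$ and $\psi_q$ at $p=q=t$ for the solution of section \ref{axis}. D'Alembert's formula for these data is
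\begin{equation}\label{dalembert}
\psi(p,q)=\psi_0(p)+\int_p^q\psi_1(q')\,dq'-c\int_p^q\!\int_p^{q'}H(r,\psi)(p',q')\,dp'\,dq'.
\end{equation}
Consider the continuous functions on $W$ with finite norm
\[
\|\psi\|_M=\sup_W\frac{e^{Mp/q}\,|\psi(p,q)|}{q^{1/2}b(q)}.
\]
The first two terms of \eqref{dalembert} have finite norm, by Lemma \ref{ray} and \eqref{monotone}. For $p\leq q'\leq q$,
\[
\int_p^{q'}e^{-Mp'/q'}dp'\leq\frac{q'}Me^{-Mp/q}.
\]
Since $|\partial_\psi H|\lesssim q^{-2}$, the double integrals for two functions $\psi$, $\tilde\psi$ differ by at most a constant times
\[
\frac{\|\psi-\tilde\psi\|_M}{M}\,e^{-Mp/q}\int_0^q\frac{b(q')}{\sqrt{q'}}\,dq'\lesssim\frac{\|\psi-\tilde\psi\|_M}{M}\,e^{-Mp/q}q^{1/2}b(q),
\]
with constants independent of $M$. As $H(r,0)=0$, the right hand side of \eqref{dalembert} is a contraction of the whole space for large $M$. Its fixed point satisfies
\[
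\psi_q=\psi_1(q)-c\int_p^qH\,dp',\qquad \psi_p=\psi_0'(p)-\psi_1(p)+c\int_p^qH\,dq'.
\]
These formulas show that $\psi\in C^n(W)$ implies $\psi\in C^{n+1}(W)$, and that $\psi_{pq}=cH$.

The same estimate gives uniqueness for \eqref{dalembert} on each triangle $\{p_1\leq p\leq q\leq q_1\}$. When $q_1/p_1$ is close to $1$, such a triangle lies in $r\leq2\delta t$, where the solution of section \ref{axis} also satisfies \eqref{dalembert}. The two solutions therefore agree near the diagonal.
\end{proof}

\subsection{Derivatives}

Write $y_+=\max(y,0)$.

\begin{pp}\label{derivatives}
Let $\beta\in(1/2,\nu+1/2)$ not be an integer. Then, on $W$,
\begin{equation}\label{conormal}
|\partial_p^j\partial_q^kw|\lesssim_\beta\mu_{j,k}:=b(q)\,q^{-j-k}\,(q/p)^{(j-\beta)_+},\qquad j,k\geq0.
\end{equation}
\end{pp}

\begin{proof}
The function $r$ is linear in $(p,q)$ and comparable to $q$. So, by the Leibniz rule, \eqref{conormal} for $j+k\leq n$ is equivalent to
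\begin{equation}\label{conormal-psi}
|\partial_p^j\partial_q^k\psi|\lesssim q^{1/2}\mu_{j,k}
\end{equation}
for $j+k\leq n$. On the diagonal these bounds hold for all $j,k$, by Lemma \ref{ray}. On $W$ they hold for $n=0$, by Proposition \ref{outer}. Assume them for some $n$.

For $1\leq j+k\leq n$, the derivative $\partial_p^j\partial_q^kh(w)$ is a sum of terms
\[
h^{(l)}(w)\prod_{i=1}^l\partial_p^{j_i}\partial_q^{k_i}w,\qquad l\geq1,\quad\sum j_i=j,\quad\sum k_i=k.
\]
Each is $O(\mu_{j,k})$, because $b\lesssim1$ and $\sum(j_i-\beta)_+\leq(j-\beta)_+$. Also $|h(w)|\lesssim|w|$. Hence $H=r^{-3/2}h(w)$ satisfies
\begin{equation}\label{H-bound}
|\partial_p^j\partial_q^kH|\lesssim q^{-3/2}\mu_{j,k},\qquad j+k\leq n.
\end{equation}
Now let $j+k=n+1$.

\emph{Case 1: $j,k\geq1$.} Here $\partial_p^j\partial_q^k\psi=c\,\partial_p^{j-1}\partial_q^{k-1}H$, and \eqref{conormal-psi} follows from \eqref{H-bound} and $\mu_{j-1,k-1}\leq q^2\mu_{j,k}$.

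\emph{Case 2: $j=0$.} Integrating in $p$ from the diagonal,
\[
|\partial_q^k\psi(p,q)|\leq|(\partial_q^k\psi)(q,q)|+\int_p^q|\partial_q^{k-1}H|\,dp'\lesssim b(q)\,q^{1/2-k}.
\]

\emph{Case 3: $k=0$.} Integrate in $q$ from the diagonal, and then use \eqref{monotone} with $\sigma=\beta-1/2$:
\begin{align*}
|\partial_p^j\psi(p,q)|&\lesssim b(p)\,p^{1/2-j}+\int_p^qb(s)\,s^{-1/2-j}(s/p)^{(j-1-\beta)_+}\,ds\\
&\lesssim b(q)\,q^{1/2-\beta}\left[p^{\beta-j}+\int_p^qs^{\beta-j-1}(s/p)^{(j-1-\beta)_+}\,ds\right].
\end{align*}
If $j<\beta$, the bracket is $O(q^{\beta-j})$. If $j>\beta$, the total power of $s$ in the integrand is less than $-1$, and the bracket is $O(p^{\beta-j})$. In both cases \eqref{conormal-psi} follows.
\end{proof}

\section{The Conclusion of the Argument}\label{end}

Fix any $t_0\leq T/2$. Propositions \ref{inner} and \ref{outer} and Lemma \ref{smooth-axis} give a smooth solution $u$ on $\{0\leq r<t\leq t_0\}$ which vanishes at $r=0$. Set $u^e=u-u_0$, and let $\beta$ be as in Proposition \ref{derivatives}.

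\subsection{The Energy}

For $r\leq\delta t$ use \eqref{inner-bound}. For $\delta t\leq r<t$ write $u^e=w-(u_0-\rmx)$, and use \eqref{conormal} and \eqref{tail}. In both regions
\[
|u^e_t|+|u^e_r|+\frac{|u^e|}r\lesssim\frac{b(t)}t\left(\frac t{t-r}\right)^{(1-\beta)_+}.
\]
Since $(1-\beta)_+<1/2$ and $|g(u^e)|\lesssim|u^e|$, squaring and integrating gives $\eloc(u^e)(t)\lesssim b(t)^2$. This is \eqref{thm-energy}.

As $g$ is Lipschitz, the same bound shows that $\eloc(u)^{1/2}-\eloc(u_0)^{1/2}\to0$ as $t\to0$. The kinetic part of $\eloc(u_0)$ is $O(t^{2\nu}|\log t|)$, and $t\lambda(t)\to\infty$. Hence $\eloc(u)(t)$ tends to the energy of $Q$, and $u$ does blow up at $t=0$.

\subsection{Regularity at the Light Cone}

For $t$ in a compact subset of $(0,t_0]$ and $r$ near $t$, \eqref{conormal} gives
\begin{equation}\label{rough}
|\nabla_{t,r}^j w|+|\nabla_{t,r}^j\psi|\lesssim p^{-(j-\beta)_+},\qquad j\geq0.
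\end{equation}
Let $n=\lfloor\beta\rfloor$, so that $|\nabla^{n+1}w|\lesssim p^{\beta-n-1}$. Given two points at a small distance $\ell$, move each of them by $\ell$ in the direction of increasing $p$, and join the new points by a segment. Integration along this path shows that the values of $\nabla^nw$ at the original points differ by $O(\ell^{\beta-n})$. So $w$ is of class $C^\beta$ up to $r=t$. Since $u_0$ is smooth and $\beta$ can be taken arbitrarily close to $\nu+1/2$, \eqref{thm-form} follows.

The Sobolev regularity comes from the next lemma.

\begin{lem}\label{sobolev}
Let $\sigma>-1/2$ not be an integer, and suppose that $|F^{(j)}(y)|\lesssim y^{-(j-\sigma)_+}$ for all $j\geq0$ and small $y>0$. Then there is a polynomial $P$, depending only on $F$ and $\lceil\sigma\rceil$, such that $F$, continued by $P$ to $y\leq0$, is in $H^\alpha$ near $0$ for $0\leq\alpha<\sigma+1/2$.
\end{lem}

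\begin{proof}
Let $n=\lceil\sigma\rceil$. If $n=0$, take $P=0$. Otherwise $F^{(n)}=O(y^{\sigma-n})$ is integrable, so $F$ has a Taylor polynomial $P$ of order $n-1$ at $0$. Then
\[
|(F-P)^{(j)}(y)|\lesssim y^{\sigma-j}
\]
for all $j$: by hypothesis if $j\geq n$, and by integration from $0$ if $j<n$. Split $F-P$ by a smooth dyadic partition of unity on $y>0$. The piece supported in $y\asymp2^{-l}$ has $H^\alpha(\R)$ norm $O(2^{-l(\sigma+1/2-\alpha)})$ for integers $\alpha\geq0$, and so for all $\alpha\geq0$ by interpolation. These norms are summable when $\alpha<\sigma+1/2$.
\end{proof}

\subsection{The Extension Beyond the Cone}

Return to the coordinates $(t,r)$. Let $\chi$ be a smooth function of $r/t\in\R$ which equals $0$ for $r/t\leq1/3$ and $1$ for $r/t\geq1/2$. On $\{-\infty<r<t\}$ the function $\Psi=\chi\psi$ is smooth and solves
\begin{equation}\label{eq-ext}
\Psi_{tt}-\Psi_{rr}=\chi H(r,\Psi)+E,
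\end{equation}
where $E:=(\partial_t^2-\partial_r^2)(\chi\psi)-\chi H(r,\chi\psi)$. This $E$ is smooth and supported in $t/3\leq r\leq t/2$. Extend it by zero, and regard \eqref{eq-ext} as an equation for an unknown $\Psi$ on $(0,t_0]\times\R$.

By \eqref{rough}, Lemma \ref{sobolev} applies at $t=t_0$, with $y=t_0-r$, to $\psi$ with $\sigma=\beta$ and to $\psi_t$ with $\sigma=\beta-1$. The two polynomials do not depend on $\beta$ when $\beta$ is close to $\nu+1/2$. After they are cut off, the Cauchy data of $\chi\psi$ at time $t_0$ are extended from $(-\infty,t_0)$ to a compactly supported pair which lies in $H^\alpha(\R)\times H^{\alpha-1}(\R)$ for all $1\leq\alpha<1+\nu$.

Solve \eqref{eq-ext} backward with these data on an interval $I=[\tau,t_0]$, $\tau>0$. On the support of $\chi$ one has $r\geq\tau/3$, so the right hand side is a globally Lipschitz function of $\Psi\in L^2(\R)$. Duhamel's formula and Picard iteration therefore give a unique solution with $(\Psi,\Psi_t)\in C(I;H^1\times L^2)$. If $\Psi\in C(I;H^n)$ for an integer $n\geq1$, then the right hand side is also in $C(I;H^n)$, by the chain rule and the embedding $H^1(\R)\subset L^\infty$. The Duhamel term is then in $C(I;H^{n+1}\times H^n)$, while the free wave keeps the regularity of the data. After finitely many steps, and since $\tau$ is arbitrary,
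\begin{equation}\label{Psi-reg}
(\Psi,\Psi_t)\in C\big((0,t_0];H^{1+\nu-}(\R)\times H^{\nu-}(\R)\big).
\end{equation}

A characteristic triangle with base on $t=t_0$ and vertex in $\{r<t\}$ lies entirely in $\{r<t\}$. On such a triangle $\Psi$ and $\chi\psi$ solve \eqref{eq-ext} with the same data, so they coincide, by d'Alembert's formula and Gronwall's inequality. In the same way, $\Psi=0$ for large $r$. The formula
\[
u=\rmx+r^{-1/2}\Psi,\qquad r>t/2,
\]
therefore extends $u$ to a solution of \eqref{wm} for all $r$, equal to $\rmx$ for large $r$. On annuli, $H^\alpha$ regularity in $r$ implies $H^\alpha$ regularity on $\R^2$, and near the axis $u$ is smooth by Lemma \ref{smooth-axis}. So \eqref{Psi-reg} gives \eqref{thm-sobolev}, and Theorem \ref{the-theorem} is proved.\qed

\end{document}
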